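# Optimal-order Bayesian Cramér–Rao bounds for log-concave priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let θ have a log-concave prior with covariance Σ, and let X be an observation with average Fisher information matrix F. For every spectrum of ΣF and every dimension, we determine the largest possible mutual information I(θ;X) up to a universal factor. When all eigenvalues are large, we determine it up to a vanishing additive error. We also improve the log-concave bound of Aras, Lee, Pananjady and Courtade wherever it is nonzero, and answer their question about its sharpness at low information.

## 1. Setting and results

Let $\theta\sim\mu=e^{-V}dx$, where $V:\mathbb R^n\to(-\infty,\infty]$ is convex. Call $\mu$ *$H$-log-concave* if $V(x)-\frac12\langle Hx,x\rangle$ is convex. Given $\theta$, the observation $X$ has a jointly measurable density $p_\theta(x)$, weakly differentiable in $\theta$ on the interior of the support of $\mu$. Put
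$$S=\frac{\nabla_\theta p_\theta(X)}{p_\theta(X)},\quad F=\mathbb E\,SS^{\mathsf T},\quad \Sigma=\operatorname{Cov}\theta,\quad J=\frac{\operatorname{Tr}F}{n},\quad P=\frac{\operatorname{Tr}\Sigma}{n},$$
and assume $J<\infty$. Let $s_1,\dots,s_n\ge0$ be the eigenvalues of $\Sigma F$. They are invariant under invertible linear reparametrization. We write $h$ for differential entropy and $\operatorname{Var}$ for the trace of the covariance.

### Previous results

Efroimovich's inequality [2] bounds $I(\theta;X)$ using $F$ and the Fisher information of the prior. It is vacuous for uniform or exponential priors. Aras, Lee, Pananjady and Courtade [1, Theorem 2] removed that dependence: if $\mu$ is $K\,\mathrm{Id}$-log-concave with $K\ge0$, then
$$I(\theta;X)\le n\,\phi\Big(\sqrt{(KP)^2+JP}-KP\Big),\qquad \phi(x)=\begin{cases}x,&x\le1,\\1+\log x,&x\ge1.\end{cases}\tag{1}$$
For $K=0$, this is $n\sqrt{JP}$ when $JP\le1$ and $\frac n2\log(e^2JP)$ when $JP\ge1$. They asked whether it is sharp for small $JP$, and expected that it is.

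To my knowledge, (1) is the best previous bound of this kind in general dimension. It is applied in [3], and this line of work is developed in Lee's thesis [4], of which I have consulted only the abstract. For a scalar parameter, Górecki, Lu, Macchiavello and Maccone [5] give other bounds that remain finite for uniform priors.

### New results

Define
$$\psi(s)=\tfrac12\log(1+s)+8s\log(1+1/s),\qquad \psi(0)=0.$$

**Theorem 1.** *For every log-concave prior and every model,*
$$I(\theta;X)\le\sum_{i=1}^n\psi(s_i).$$
*Conversely, for every $n$ and every $s_1,\dots,s_n\ge0$, some log-concave prior and model with this spectrum satisfy $I(\theta;X)\ge c\sum_i\psi(s_i)$, where $c>0$ is universal. The constant 8 cannot be replaced by a number below 1.*

For example, if $\Sigma=\mathrm{Id}$ and $\operatorname{Tr}F=1$, then (1) with $K=0$ gives $\sqrt n$. Since $\psi$ is concave, Theorem 1 gives $8\log(n+1)+\frac12$, and the order $\log n$ is optimal.

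**Theorem 2.** *Let $Q\succ0$ satisfy $\operatorname{Tr}(QF)\le n$, and let $Z\sim N(0,Q)$ be independent of $\theta$. Then*
$$I(\theta;X)\le h(\theta+\sqrt3\,Z)-h(Z).$$
*In particular,*
$$I(\theta;X)\le\tfrac12\log\det(3\,\mathrm{Id}+\Sigma F)\qquad\text{and}\qquad I(\theta;X)\le\tfrac n2\log(3+JP).$$

Linear Gaussian models attain $\frac12\log\det(\mathrm{Id}+\Sigma F)$. So the determinant bound is optimal up to an additive $\sum_i(1+s_i)^{-1}$, whereas (1) loses $n$ nats as $JP\to\infty$.

**Theorem 3.** *In (1), $\phi(x)$ can be replaced by $\log(1+x)$:*
$$I(\theta;X)\le n\log\Big(1+\sqrt{(KP)^2+JP}-KP\Big).$$

This is strictly stronger than (1) whenever $J>0$. Equality holds for every $J$ when $\theta\sim N(0,K^{-1}\mathrm{Id})$ and $X\mid\theta\sim N(\theta,J^{-1}\mathrm{Id})$.

The next corollary answers the question of [1]. Here $\asymp$ hides universal constants.

**Corollary 4.** *Let $\mathsf C_n(y)$ be the supremum of $I(\theta;X)$ over log-concave priors on $\mathbb R^n$ and models with $n^2JP\le y$. Then*
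$$\mathsf C_n(y)\asymp\begin{cases}y\log(e^2/y),&0<y\le1,\\ n\log(1+\sqrt y/n),&y\ge1.\end{cases}$$

Thus $n\sqrt{JP}$ has the right order for $n^{-2}\le JP\le1$, but in every fixed dimension it has the wrong order as $JP\to0$.

**Corollary 5.** *Suppose $\Sigma=P\,\mathrm{Id}$ and $s=JP\in(0,\frac12]$. Every estimator satisfies*
$$\mathbb E|\theta-\hat\theta(X)|^2\ge nP\big(1-73\,s\log^2(1+1/s)\big).$$
*The order $s\log^2(1/s)$ is optimal in every dimension.*

The only recent input, used for Theorem 1 and the corollaries, is the following theorem of Letwin [6, Theorem 1.2 and the proof of Theorem 1.1]. See also [7] and [8, Theorem 2].

**Third-moment bound.** *If $\xi$ is log-concave with mean zero and identity covariance, then for each $i$,*
$$\sum_{j,k}(\mathbb E\,\xi_i\xi_j\xi_k)^2\le8.\tag{2}$$

## 2. An auxiliary Gaussian observation

We use two classical facts [9, 10].

* **Brascamp–Lieb.** If $\nu=e^{-W}dx$ with $W$ smooth and $\nabla^2W\succ0$, then $\operatorname{Var}_\nu g\le\int\langle(\nabla^2W)^{-1}\nabla g,\nabla g\rangle\,d\nu$. An $H$-log-concave measure with $H\succ0$ has covariance at most $H^{-1}$.

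* **Talagrand and Bakry–Émery.** If $\nu$ is $H$-log-concave with $H\succeq t\,\mathrm{Id}\succ0$, and $\nu'=g\nu$ is a probability measure, then
$$t\,|\operatorname{mean}\nu'-\operatorname{mean}\nu|^2\le2D(\nu'\|\nu)\le\int\langle H^{-1}\nabla\log g,\nabla\log g\rangle\,d\nu'.\tag{3}$$

Let $Y_t=t\theta+B_t$, where $B$ is a standard Brownian motion independent of $(\theta,X)$. The laws of $\theta$ given $Y_t$ form Eldan's stochastic localization [11], and they are $t\,\mathrm{Id}$-log-concave. Let $a_t,A_t$ be the mean and covariance of $\theta$ given $Y_t$. Let $a_t^X,A_t^X$ be those given $(X,Y_t)$. Define
$$M_t=\operatorname{Cov}(a_t^X\mid Y_t)=A_t-\mathbb E[A_t^X\mid Y_t],\qquad m(t)=\mathbb E\operatorname{Tr}M_t=\mathbb E|a_t^X-a_t|^2.$$
Then
$$0\preceq M_t\preceq A_t\preceq t^{-1}\mathrm{Id}.\tag{4}$$

For any prior with finite fourth moment, the Gaussian channel satisfies [12, 13]
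$$I(\theta;Y_t)=\frac12\int_0^t\mathbb E\operatorname{Tr}A_u\,du,\qquad \frac d{dt}\mathbb E\operatorname{Tr}A_t=-\mathbb E\operatorname{Tr}A_t^2.\tag{5}$$
These identities therefore also hold conditionally on $X$. Since $X$ and $Y_t$ are independent given $\theta$,
$$I(Y_t;X)=I(\theta;Y_t)-I(\theta;Y_t\mid X)=\frac12\int_0^t m.$$
As $t\to\infty$, we have $Y_t/t\to\theta$ almost surely. Data processing and lower semicontinuity of relative entropy give
$$I(\theta;X)=\lim_{t\to\infty}I(Y_t;X)=\frac12\int_0^\infty m(t)\,dt.\tag{6}$$
Also, $m$ is locally absolutely continuous on $[0,\infty)$. By Jensen's inequality conditional on $Y_t$,
$$m'=\mathbb E\operatorname{Tr}(A_t^X)^2-\mathbb E\operatorname{Tr}A_t^2\ge-2\,\mathbb E\operatorname{Tr}(A_tM_t)+\mathbb E\operatorname{Tr}M_t^2.\tag{7}$$

The first lemma says that each eigenvalue of $F$, however large, contributes at most $1/t$ to $m(t)$.

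**Lemma 6.** *If $f_1,\dots,f_n$ are the eigenvalues of $F$, then*
$$m(t)\le\sum_i\min\Big\{\frac1t,\frac{f_i}{t^2}\Big\},\qquad t>0.$$

*Proof.* Let $U$ be an $n\times k$ matrix with orthonormal columns, and let $\Pi=\mathrm{Id}-UU^{\mathsf T}$. We claim that for a $t\,\mathrm{Id}$-log-concave prior,
$$\operatorname{Var}\mathbb E[\theta\mid X]\le\frac kt+\frac{\mathbb E|\Pi S|^2}{t^2}.\tag{8}$$
The lemma follows by applying (8) conditionally on $Y_t$ and averaging, with the columns of $U$ being the eigenvectors of $F$ for which $f_i>t$.

To prove (8), let $y=qU^{\mathsf T}\theta+\sqrt q\,Z$, where $q>0$ and $Z$ is an independent standard Gaussian in $\mathbb R^k$. The law of $\theta$ given $y$ is proportional to
$$\exp\big(\langle y,U^{\mathsf T}x\rangle-\tfrac q2|U^{\mathsf T}x|^2\big)\,\mu(dx).$$
It is $H$-log-concave for $H=t\,\mathrm{Id}+qUU^{\mathsf T}$. Denote its mean by $b(y)$ and its covariance by $C(y)$. Then $C\preceq H^{-1}$, so $C_1:=U^{\mathsf T}CU\preceq(t+q)^{-1}\mathrm{Id}$.

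Write $e^{-W}$ for the density of $y$. Differentiation gives
$$Db=CU,\qquad \nabla^2W=q^{-1}\mathrm{Id}-C_1\succ0.$$
The inequality $C\preceq H^{-1}$ is equivalent to $CHC\preceq C$. Multiplying by $U^{\mathsf T}$ on the left and $U$ on the right yields
$$t\,(Db)^{\mathsf T}Db\preceq C_1-qC_1^2=qC_1(q^{-1}\mathrm{Id}-C_1)\preceq\nabla^2W.$$
Applying Brascamp–Lieb to each coordinate of $b$, we get
$$\operatorname{Var}b(y)\le\mathbb E\operatorname{Tr}\big[(\nabla^2W)^{-1}(Db)^{\mathsf T}Db\big]\le k/t.$$

Relative to the law of $\theta$ given $y$, its law given $(X,y)$ has density proportional to $\theta\mapsto p_\theta(X)$. Hence, by (3),
$$\begin{aligned}\operatorname{Var}\mathbb E[\theta\mid X]&\le\operatorname{Var}\mathbb E[\theta\mid X,y]\\&=\operatorname{Var}b(y)+\mathbb E\big|\mathbb E[\theta\mid X,y]-b(y)\big|^2\le\frac kt+\frac1t\,\mathbb E\langle H^{-1}S,S\rangle.\end{aligned}$$
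As $q\to\infty$, $H^{-1}\to\Pi/t$, which proves (8). ∎

## 3. The upper bound in Theorem 1

Lemma 6 controls the integral (6) over $t\ge1$. For $t\le1$ we integrate (7) backwards, which requires control of the large eigenvalues of $A_t$. Trace potentials and the symmetry of the third-moment tensor were used for this purpose by Guan [14]. We use a time-dependent potential that works for arbitrary $\Sigma$.

For $0\le t\le1$, let $\lambda_i=\lambda_i(t)>0$ be the eigenvalues of $A_t$, and set
$$r=r(t)=6-4t,\qquad \omega(x)=\int_0^xe^{-1/v}\,dv,\qquad \varepsilon(t)=\mathbb E\sum_i\lambda_i^2e^{-1/(r\lambda_i)}.$$

**Lemma 7.** $\displaystyle\int_0^1r(t)\,\varepsilon(t)\,dt\le\operatorname{Tr}\omega(6\Sigma).$

*Proof.* We use Itô's formula for the covariance process; see [8, Section 2]. For smooth $\varphi$ on $(0,\infty)$, the process $\operatorname{Tr}\varphi(A_t)$ is a local martingale plus a term with drift
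$$-\sum_i\lambda_i^2\varphi'(\lambda_i)+\frac12\sum_{i,j,k}\frac{\varphi'(\lambda_i)-\varphi'(\lambda_j)}{\lambda_i-\lambda_j}\,\lambda_i\lambda_j\lambda_k\,T_{ijk}^2.\tag{9}$$
Here $T$ is the third-moment tensor of $A_t^{-1/2}(\theta-a_t)$ given $Y_t$, written in an eigenbasis of $A_t$. Divided differences at equal arguments mean derivatives. Compact support is not needed, because $\mu$ has exponential moments and so the posterior moments are continuous down to $t=0$.

The tensor $T$ is symmetric, and (2) gives $\sum_{j,k}T_{ijk}^2\le8$ for each $i$.

Take $\varphi(\lambda)=\omega(r\lambda)$, and put $z_i=1/(r\lambda_i)$ and $w_i=e^{-z_i}$. Then $\varphi'(\lambda_i)=rw_i$. By convexity of $e^{-z}$,
$$\lambda_i\lambda_j\,\frac{\varphi'(\lambda_i)-\varphi'(\lambda_j)}{\lambda_i-\lambda_j}=\frac{e^{-z_i}-e^{-z_j}}{z_j-z_i}\le\frac{w_i+w_j}{2}.$$
Since $w_i$ increases with $\lambda_i$, we also have $w_i\lambda_k+w_k\lambda_i\le w_i\lambda_i+w_k\lambda_k$. By symmetry of $T$, the second term of (9) is therefore at most
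$$\frac12\sum_{i,j,k}w_i\lambda_kT_{ijk}^2\le\frac12\sum_{i,j,k}w_i\lambda_iT_{ijk}^2\le4\sum_iw_i\lambda_i.$$
The time dependence of $r$ contributes the drift $r'\sum_iw_i\lambda_i=-4\sum_iw_i\lambda_i$, which cancels this bound. Thus
$$\operatorname{Tr}\omega(r(t)A_t)+\int_0^t r\sum_i\lambda_i^2w_i\,du$$
is a nonnegative local supermartingale, hence a supermartingale. Take expectations at $t=1$. ∎

**Lemma 8.** *For $0\le t\le1$,*
$$m(t)\le\sqrt{3-2t}\,\big(m(1)+\operatorname{Tr}\omega(6\Sigma)\big).$$

*Proof.* Since $e^{-z}\ge1-z$, we have $\lambda\le1/r+\lambda e^{-1/(r\lambda)}$. Together with $0\preceq M_t\preceq A_t$, this gives
$$\operatorname{Tr}(A_tM_t)\le\frac1r\operatorname{Tr}M_t+\sum_i\lambda_i^2e^{-1/(r\lambda_i)}.$$
By (7), $m'\ge-2m/r-2\varepsilon$. Since $r'=-4$ and $r\ge2$,
$$(r^{-1/2}m)'=r^{-1/2}(m'+2m/r)\ge-2r^{-1/2}\varepsilon\ge-2^{-1/2}r\varepsilon.$$
Integrate over $[t,1]$, and use $r(1)=2$ and Lemma 7. ∎

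*Proof of the upper bound.* Given any $b_1,\dots,b_n>0$, a linear reparametrization makes
$$\Sigma=\operatorname{diag}\big(1/(6b_i)\big),\qquad F=\operatorname{diag}(6s_ib_i).$$
We have
$$\int_1^\infty\min\Big\{\frac1t,\frac f{t^2}\Big\}dt=\phi(f),\qquad \int_0^1\sqrt{3-2t}\,dt\le\sqrt2,\qquad \omega(1/b)\le\frac{e^{-b}}b.$$
Hence (6) and Lemmas 6 and 8 give
$$I(\theta;X)\le\sum_i\left[\frac12\phi(6s_ib_i)+\frac1{\sqrt2}\Big(\min\{1,6s_ib_i\}+\frac{e^{-b_i}}{b_i}\Big)\right].$$
We choose each $b=b_i$ according to $s=s_i$.

* If $s=0$, let $b\to\infty$. The summand tends to $0$.
* If $0<s\le\frac12$, take $b=\log(1+1/s)>1$. Then $e^{-b}/b\le sb$. Since $\phi(x)\le x$, the summand is at most $(3+7/\sqrt2)sb\le8sb\le\psi(s)$.
* If $s>\frac12$, take $b=1$. The summand equals
$$\tfrac12\log s+\tfrac12(1+\log6)+\frac{1+e^{-1}}{\sqrt2}<\tfrac12\log s+3.$$
This is at most $\psi(s)$, because $8s\log(1+1/s)\ge4\log3>3$. ∎

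## 4. Sharpness and the corollaries

*Proof of the lower bounds in Theorem 1.* Let $n=1$ and let $\theta$ be standard exponential, so $\Sigma=1$. Fix $\ell\ge2$ and $L\ge1$. Let $X\in\{0,1\}$ with $\mathbb P(X=1\mid\theta)=u(\theta)^2$, where
$$u(L+x)=\ell^{-1/2}e^{(x-\ell)/2}\sin(\pi x/\ell)\quad(0\le x\le\ell),$$
and $u=0$ elsewhere. The function $u^2$ is $C^1$ and at most $1/\ell$. Direct integration gives
$$\delta:=\mathbb P(X=1)=\tfrac12e^{-L-\ell},\qquad F=\mathbb E\,\frac{4u'(\theta)^2}{1-u(\theta)^2}\le c_\ell\,\delta,\qquad c_\ell=\frac{1+4\pi^2/\ell^2}{1-1/\ell}.$$
Given $X=1$, the parameter lies in $[L,\infty)$, a set of prior mass $e^{-L}$. That posterior therefore has relative entropy at least $L$ and mean at least $L$. Hence
$$I(\theta;X)\ge\delta L,\qquad \operatorname{Var}\mathbb E[\theta\mid X]\ge\delta(L-1)^2.$$

For small $s$, choose $L$ so that $c_\ell\delta=s$. Then $L=\log(1/s)-O_\ell(1)$. Append a conditionally independent Gaussian observation of $\theta$ to raise $F$ to exactly $s$; this decreases neither quantity. Since $c_\ell\to1$, letting $\ell\to\infty$ slowly as $s\to0$ gives models with $\Sigma F=s$ and
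$$I(\theta;X)\ge(1-o(1))\,s\log\frac1s,\qquad \operatorname{Var}\mathbb E[\theta\mid X]\ge(1-o(1))\,s\log^2\frac1s.\tag{10}$$

So 8 cannot be replaced by a number below 1, and $I(\theta;X)\ge c\psi(s)$ is attainable for $s$ below a universal $s_0>0$. For $s\ge s_0$, the Gaussian model gives $I(\theta;X)=\frac12\log(1+s)\ge c\psi(s)$. Products of these examples realize any spectrum, and mutual information adds over products. ∎

*Proof of Corollary 4.* The numbers $\sqrt{s_i}$ are the singular values of $F^{1/2}\Sigma^{1/2}$, so
$$\sum_i\sqrt{s_i}\le\sqrt{\operatorname{Tr}F\operatorname{Tr}\Sigma}\le\sqrt y.$$
On $(0,1]$ we have $\psi(s)\le Cs\log(e^2/s)$, and $\sqrt s\log(e^2/s)$ is increasing. For $y\le1$, Theorem 1 thus gives
$$I(\theta;X)\le C\sqrt y\,\log(e^2/y)\sum_i\sqrt{s_i}\le Cy\log(e^2/y).$$
For $y\ge1$, use Theorem 3 (proved in Section 6) with $K=0$.

For the lower bounds, take $k$ independent coordinates, each with variance 1 and Fisher information $y/(2k^2)$. Make the remaining coordinates independent and unobserved, with total variance at most 1. Then $n^2JP\le y$, and the examples above give $I(\theta;X)\ge ck\,\psi(y/(2k^2))$. The choice $k=\min\{n,\lceil\sqrt y\rceil\}$ gives both claimed orders. ∎

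*Proof of Corollary 5.* Put $b=\log(1+1/s)$ and rescale so that $P=1/(6b)$ and $J=6sb$. By Lemmas 6 and 8,
$$m(0)\le\sqrt3\,n\,(6sb+e^{-b}/b)\le7\sqrt3\,nsb\le73\,sb^2\cdot nP.$$
The Bayes risk is $nP-m(0)$. Optimality follows from (10) by taking products. ∎

## 5. Proof of Theorem 2

Reparametrize so that $Q=\mathrm{Id}$ and $J\le1$. We use the noise variance $\tau=1/t$ as time, and a dot denotes $d/d\tau$. For random symmetric matrices, write $\langle C,C'\rangle=\frac1n\mathbb E\operatorname{Tr}(CC')$, with associated norm $\|\cdot\|$. Note that $\|\mathrm{Id}\|=1$. Set
$$G=t\,\mathrm{Id}-t^2A_t,\qquad N=t^2M_t,\qquad j=\langle G,\mathrm{Id}\rangle,\qquad g=\langle N,\mathrm{Id}\rangle.$$
By (4), both matrices are positive semidefinite. Thus $\langle G,N\rangle\ge0$ and $0\le j\le1/\tau$. Lemma 6 gives $0\le g\le1$.

Since $d/d\tau=-t^2\,d/dt$, formulas (5)–(7) become
$$\frac{dj}{d\tau}=-\|G\|^2,\qquad \dot g\le-2\langle G,N\rangle-\|N\|^2,\qquad \frac2nI(\theta;X)=\int_0^\infty g\,d\tau.\tag{11}$$
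Define
$$\mathcal H(\tau)=\frac2n\big(h(\theta+\sqrt\tau Z)-h(Z)\big)=\log\tau+\frac2nI(\theta;Y_{1/\tau}).$$
Then $\mathcal H(\tau)\ge\log\tau$, and (5) gives $\dot{\mathcal H}=j$. We must show that $\int_0^\infty g\le\mathcal H(3)$.

**The range $0<\tau\le3$.** Put $\alpha=\sqrt{1+\tau}$ and $\beta=2(\alpha-1)$. Then $0\le\beta\le\alpha$ and $\dot\beta=1/\alpha$. By (11) and $\langle G,N\rangle\ge0$,
$$\begin{aligned}g+\frac d{d\tau}(\alpha^2g+\beta^2j)&\le2g+\frac{2\beta}\alpha j-\alpha^2\|N\|^2-2\alpha^2\langle G,N\rangle-\beta^2\|G\|^2\\&\le\frac2\alpha(\alpha g+\beta j)-\|\alpha N+\beta G\|^2\\&\le\frac2\alpha(\alpha g+\beta j)-(\alpha g+\beta j)^2\le\frac1{1+\tau}.\end{aligned}$$
As $\tau\to0$, we have $\limsup(\alpha^2g+\beta^2j)\le1$, since $\beta\le\tau$. At $\tau=3$, $\alpha=\beta=2$. With $\kappa=g(3)+j(3)$, integration gives
$$\int_0^3g\le1+\log4-4\kappa.\tag{12}$$

**The range $\tau\ge3$.** By (11),
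$$\frac d{d\tau}(g+j)\le-\|G+N\|^2\le-(g+j)^2.$$
Hence $g+j\le\kappa/(1+\kappa(\tau-3))$. For $R>3$ it follows that
$$\int_3^Rg\le\log(1+\kappa R)-\mathcal H(R)+\mathcal H(3)\le\log(\kappa+1/R)+\mathcal H(3).$$
Add (12), and use $\log x\le x-1$ at $x=4(\kappa+1/R)$. This gives $\int_0^Rg\le\mathcal H(3)+4/R$. Letting $R\to\infty$ proves the first assertion.

In the original coordinates, the maximum-entropy property of Gaussians now gives
$$I(\theta;X)\le\tfrac12\log\det(3\,\mathrm{Id}+\Sigma Q^{-1}).$$
For the determinant bound, take $Q=(F+\epsilon\,\mathrm{Id})^{-1}$ and let $\epsilon\to0$. For the trace bound, take $Q=(J+\epsilon)^{-1}\mathrm{Id}$, apply the AM–GM inequality and let $\epsilon\to0$. ∎

## 6. Proof of Theorem 3

We adapt Cordero-Erausquin's transport proof of the logarithmic Sobolev inequality [15], averaging over posteriors before estimating.

Assume $\mathbb E\theta=0$. Fix $t>0$ and let $\eta=Y_t/t$. Let $\varrho=e^{-W}$ be its density and $\varrho_X$ its conditional density given $X$. Both are Gaussian convolutions, so they are smooth and positive. Differentiation gives
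$$\nabla\log\varrho(\eta)=t(a_t-\eta),\qquad \nabla\log\varrho_X(\eta)=t(a_t^X-\eta),\qquad \nabla^2W(\eta)=t\,\mathrm{Id}-t^2A_t.$$
Since $A_t\preceq(t+K)^{-1}\mathrm{Id}$, we have $\nabla^2W\succeq K_t\,\mathrm{Id}$, where $K_t=tK/(t+K)$. Also $\mathbb E|\eta|^2=nP_t$, where $P_t=P+1/t$. The vector
$$\tilde S=\nabla\log\varrho_X(\eta)+\nabla W(\eta)=t(a_t^X-a_t)$$
satisfies $\mathbb E[\tilde S\mid\eta]=0$. By Lemma 6, $\mathbb E|\tilde S|^2=t^2m(t)\le nJ$.

Let $T_X$ be the Knothe map from $\varrho_X$ to $\varrho$, obtained by matching successive conditional distribution functions. It is smooth, measurable in $X$, and has a triangular Jacobian with positive diagonal. The vector $\eta'=T_X(\eta)$ has the same law as $\eta$, and
$$\varrho_X(\eta)=\varrho(\eta')\det DT_X(\eta).$$
Since $\mathbb EW(\eta')=\mathbb EW(\eta)$ is finite, the AM–GM and Jensen inequalities give
$$I(\eta;X)=\mathbb E\log\det DT_X(\eta)\le n\log\Big(\frac1n\,\mathbb E\operatorname{div}T_X(\eta)\Big).\tag{13}$$

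Integrating by parts against $\varrho_X$, separately for $T_X$ and for the identity map, gives
$$\mathbb E\operatorname{div}T_X(\eta)-n=\mathbb E\langle\eta-\eta',\tilde S\rangle+\mathbb E\langle\eta'-\eta,\nabla W(\eta)\rangle.\tag{14}$$
To justify this, insert smooth cutoffs $\chi(\cdot/R)$ increasing to 1. Both divergences are positive, and $\eta$, $\eta'$ and $\nabla\log\varrho_X(\eta)$ are square integrable. So monotone and dominated convergence apply.

Let $\rho=\mathbb E\langle\eta,\eta'\rangle/(nP_t)\in[-1,1]$. Since $\mathbb E[\tilde S\mid\eta]=0$, the first term on the right of (14) equals
$$\mathbb E\langle\rho\eta-\eta',\tilde S\rangle\le n\sqrt{JP_t(1-\rho^2)}.$$
Since $\nabla^2W\succeq K_t\,\mathrm{Id}$, the second is at most
$$\mathbb E[W(\eta')-W(\eta)]-\frac{K_t}2\,\mathbb E|\eta'-\eta|^2=-nK_tP_t(1-\rho).$$
By Cauchy–Schwarz,
$$\sqrt{JP_t(1-\rho^2)}+K_tP_t\,\rho\le\sqrt{(K_tP_t)^2+JP_t}.$$
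Substituting into (13) gives
$$I(Y_t;X)\le n\log\Big(1+\sqrt{(K_tP_t)^2+JP_t}-K_tP_t\Big).$$
Let $t\to\infty$ and use (6). ∎

**What remains open.** The best constant in place of 8 in Theorem 1 lies in $[1,8]$, and the best constant in place of 3 in Theorem 2 lies in $[1,3]$. We have not determined either.
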